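\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbE}{\mathbb E}
\newcommand{\grp}{\mathfrak p}
\newcommand{\scrB}{\mathscr B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\newcommand{\whG}{\widehat G}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SCl}{SCl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
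\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGSp}{PGSp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Spinor selectivity for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a global field. We consider
hereditary genera of arithmetic subgroups of $G$, which include the genera of
parahoric level and those of maximal arithmetic subgroups. We prove that the
spinor classes admitting an embedding of a given nilpotent subgroup, if there
are any, form a coset of an explicit subgroup of the spinor class group. There
is no restriction on the Dynkin type, on ramification, or on the residue
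characteristics. This extends to all reductive groups the selectivity law
found by Chevalley, Chinburg--Friedman and Arenas-Carmona for maximal orders in
central simple algebras. For subgroups of tori we obtain a closed formula in
terms of root data. It shows that generic elements of a simple adjoint
Chevalley group can be selective only in type $C$, and that a single element
of $\PGSp_{2n}$ can select exactly $2^{-n}$ of the classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global field, and $O_F$ be its ring of $S$-integers, where $S$ is
a nonempty finite set of places containing the archimedean ones. A commutative
$O_F$-order that embeds everywhere locally into an order of a central simple
$F$-algebra need not embed into it globally. The selectivity question asks
which orders in the genus do admit an embedding. The same question makes sense
for the arithmetic subgroups of any reductive group. We begin with the
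definitions needed to pose it.

Let $G$ be a connected reductive $F$-group, and $G^\scc$ be the simply
connected cover of its derived group. We write $\whG$ for the group of adelic
points of $G$ away from $S$, and $\whG^+$ for the image in $\whG$ of the
corresponding group for $G^\scc$. A \emph{level} is a group
$K=\whG\cap\prod_\grp K_\grp$, where $K_\grp$ is an open subgroup of
$G(F_\grp)$ which, for almost all primes $\grp$ of $O_F$, contains the integral
points of a fixed model of $G$. The \emph{genus} of level $K$ consists of the
groups
\[
  \Gamma_g:=G(F)\cap gKg^{-1},\qquad g\in\whG .
\]
Its \emph{classes} and its \emph{spinor classes} are the elements of the finite
sets
\begin{equation}\label{eq:classes}
  \Cl(K):=G(F)\backslash\whG/K,\qquad \SCl(K):=\whG/G(F)\whG^+K .
\end{equation}
The commutator map of $G$ factors through $G^\scc$, so $\SCl(K)$ is an abelian
group. We say that $G$ satisfies the \emph{Eichler condition} if every
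$F$-simple factor of $G^\scc$ is isotropic at some place in $S$. In that case
$\Cl(K)=\SCl(K)$ by strong approximation \cite[Theorem~7.12]{PR},
\cite{Prasad-SA}.

Let $\Lambda$ be a subgroup of $G(F)$. Throughout, we assume that
\begin{equation}\label{eq:star}
  \Lambda\subseteq\Gamma_g\quad\text{for some } g\in\whG. \tag{$*$}
\end{equation}
For a finitely generated $\Lambda$, this just says that $\Lambda$ is
$G(F_\grp)$-conjugate into $K_\grp$ for every $\grp$.

\begin{defn}
A spinor class is \emph{selected} by $\Lambda$ if it has a representative $g$
with $\Lambda\subseteq\Gamma_g$. The set of selected spinor classes is denoted
by $\Sel(\Lambda)$. We call $\Lambda$ \emph{selective} if
$\Sel(\Lambda)\neq\SCl(K)$.
\end{defn}

Under the Eichler condition, the class of $g$ is selected if and only if
$\Gamma_g$ contains a $G(F)$-conjugate of $\Lambda$.

Selectivity has so far been studied mainly for orders in central simple
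algebras. Chevalley \cite{Chevalley} treated rings of integers in maximal
orders of matrix algebras. Chinburg and Friedman \cite{CF1} showed that a
locally embeddable quadratic order embeds into all or exactly half of the
types of maximal orders of a quaternion algebra satisfying the Eichler
condition. They then studied the finite subgroups of maximal arithmetic
Kleinian groups \cite{CF2}. Their theorem was extended to Eichler orders by
Chan--Xu \cite{Chan-Xu} and Guo--Qin \cite{Guo-Qin}. For optimal embeddings,
see Voight \cite[Chapter~31]{Voight} and Xue--Yu \cite{Xue-Yu}; the latter
paper allows arbitrary quaternion orders and is the starting point of the
present one. Higher degrees were considered by Arenas-Carmona \cite{AC03,AC12},
Linowitz--Shemanske \cite{LS}, Xie--Xu \cite{Xie-Xu} and Yang \cite{Yang}.

The quaternion theory rests on the fact that the selected set is a coset, so
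that it is cut out by a class field. There the fact is formal: the set is a
union of cosets of a subgroup of index at most $2$. In higher degree it can
fail \cite{AC08}. The closest positive result known to us is the following.

\begin{thm}[Arenas-Carmona \cite{AC12}]\label{thm:AC}
Let $B$ be a commutative order in a central simple $F$-algebra. The spinor
genera of maximal orders that admit an embedding of $B$ form a coset of a
subgroup, and this subgroup is determined by the residue fields of $B$.
\end{thm}

The proof uses idempotents and composition series of lattices. In this paper we
establish the coset law for every reductive group, where these tools are not
available. The place of maximal orders is taken by the \emph{hereditary}
levels. Roughly, these are the levels for which each $K_\grp$ lies between a
parahoric subgroup and its normalizer (see Definition~\ref{defn:her}). They
include unit groups and normalizers of hereditary orders, and all parahoric
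levels. By \cite[Proposition~1.4]{BP}, they also account for all maximal
arithmetic subgroups of an absolutely simple adjoint group satisfying the
Eichler condition.

\begin{thm}\label{thm:main}
Let $G$ be a connected reductive $F$-group, $K$ be a hereditary level, and
$\Lambda\subseteq G(F)$ be a nilpotent subgroup satisfying \eqref{eq:star}.
Then $\Sel(\Lambda)$ is a coset of a subgroup of $\SCl(K)$. In particular, the
proportion of selected spinor classes is the reciprocal of an integer.

The same holds if $\Lambda$ lies in a parabolic $F$-subgroup and only its image
in the Levi quotient is assumed to be nilpotent.
\end{thm}

The subgroup is described in Theorem~\ref{thm:global}. For nilpotent $\Lambda$,
its local factor at $\grp$ is read off from a single $\Lambda$-stable facet of
the Bruhat--Tits building. Thus the local embeddings never have to be
classified. The group $\Lambda$ need not lie in a torus, and it may be wildly
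ramified.

When $\Lambda$ does lie in a maximal $F$-torus $T$, the answer has a closed
form, which we state here for Chevalley groups. Let $\Phi$ be the absolute root
system of $(G,T)$, and put $\pi_1(G):=X_*(T)/\Z\Phi^\vee$. For each $\grp$,
choose a prime $\bar\grp$ of a separable closure $F^s$ above $\grp$, with
decomposition group $\Gal_\grp$. Define
\begin{align}
  \Phi_\grp&:=\{\alpha\in\Phi\mid \alpha(\gamma)\equiv1 \bmod{\bar\grp}
               \text{ for all }\gamma\in\Lambda\},\label{eq:Phip}\\
  \Pi_\grp&:=\im\Big(\big(X_*(T)/\Z\Phi_\grp^\vee\big)^{\Gal_\grp}
               \longrightarrow\pi_1(G)\Big).\label{eq:Pip}
\end{align}
The root systems $\Phi_\grp$ play the role of the prime divisors of the
discriminant of a quadratic order.

\begin{thm}\label{thm:chevalley}
Let $G$ be a split semisimple group scheme over $O_F$, and
$K=\prod_\grp G(O_{F_\grp})$. Then $\SCl(K)=\Cl(O_F)\otimes\pi_1(G)$. For every
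subgroup $\Lambda\subseteq G(O_F)\cap T(F)$, we have
\[
  \Sel(\Lambda)=\big\langle\,[\grp]\otimes\lambda\ \big|\
     \grp\subset O_F\text{ prime},\ \lambda\in\Pi_\grp\,\big\rangle .
\]
\end{thm}

This formula shows that the ``all or half'' alternative for generic elements is
a feature of type $C$, of which quaternion algebras are the case of rank one
(Corollary~\ref{cor:generic}). It also produces proportions that are
exponentially small in the rank (Example~\ref{ex:symplectic}).

Neither hypothesis of Theorem~\ref{thm:main} can simply be dropped from the
local statement behind it (Examples~\ref{ex:notnil} and~\ref{ex:nother}). We
do not count embeddings, and we do not treat optimal ones. For the latter, the
coset law already fails for maximal orders in degree three \cite{Yang}.

The paper has three further sections. Section~\ref{sec:local} contains the local
theorem, whose main outside input is the fixed point theorem of Prasad and
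J.-K.~Yu \cite{PY}. Section~\ref{sec:global} deduces Theorem~\ref{thm:main}
by the standard adelic argument, as in \cite{AC03,Xue-Yu}. The explicit
formulas are derived in Section~\ref{sec:explicit}.

\textbf{Notation.} The letter $\grp$ denotes a nonzero prime of $O_F$. For a
nonarchimedean local field $k$, we write $O_k$ for its valuation ring, $\pi$
for a uniformizer, and $p$ for its residue characteristic. If $G$ is a
connected reductive $k$-group, then $G^+$ denotes the image of $G^\scc(k)$ in
$G(k)$. It contains all commutators. Fixed points are indicated by superscripts
and stabilizers by subscripts.

\section{The local selectivity theorem}\label{sec:local}

In this section $G$ is a connected reductive group over a nonarchimedean local
field $k$, and $\scrB$ is its reduced building. We use the basic facts of
Bruhat--Tits theory freely; see \cite{Tits,KP}.

The \emph{type} of a facet is its $G^+$-orbit, and the type of a point is that
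of the facet containing it. On an apartment $\bbA$, the stabilizer of $\bbA$ in
$G^+$ acts as the affine Weyl group $W=Q^\vee\rtimes W_0$ of a reduced root
system $\Psi$. Here $Q^\vee$ is the coroot lattice of $\Psi$, and the origin is
a special point. Two facets of $\bbA$ have the same type if and only if they
are $W$-conjugate. Let $P^\vee$ be the coweight lattice of $\Psi$, and put
\[
  \widetilde W:=P^\vee\rtimes W_0,\qquad
  \Omega:=\widetilde W/W=P^\vee/Q^\vee .
\]
The group $\Omega$, written additively, acts on the set of types. We have
$G(k)=G^+Z(k)$, where $Z$ is the centralizer of the maximal split torus
attached to $\bbA$. Since $Z(k)$ acts on $\bbA$ by translations preserving the
walls, $G(k)$ acts on types through a homomorphism
\[
  \theta:G(k)\longrightarrow\Omega
\]
that is trivial on $G^+$.

\begin{defn}\label{defn:her}
An open subgroup $K\subseteq G(k)$ is \emph{hereditary} if there is a facet
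$\bff$ of $\scrB$ with $G^+_\bff\subseteq K\subseteq G(k)_\bff$. A level is
hereditary if all its local components are.
\end{defn}

Let $\Lambda$ be a subgroup of $G(k)$ that stabilizes some facet. A facet is
$\Lambda$-stable if and only if it meets the convex set $\scrB^\Lambda$. Put
\[
  \calT(\Lambda):=\{\text{types of $\Lambda$-stable facets}\}.
\]
Call a $\Lambda$-stable facet $\bfg$ \emph{maximal} if it is not a proper face
of a $\Lambda$-stable facet. Such a facet can be found in the star of any given
stable facet, that is, by a computation in a finite spherical building. Given a
maximal $\bfg$ and an apartment $\bbA\supseteq\bfg$, define
\begin{equation}\label{eq:flat}
  \bbE:=\text{the affine span of $\bfg^\Lambda$ in $\bbA$},\qquad
  \calT^\res(\Lambda):=\{\text{types of points of }\bbE\}.
\end{equation}
Note that $\scrB^\Lambda$ may be bounded, so most points of $\bbE$ need not be
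fixed by $\Lambda$.

\begin{lem}\label{lem:indep}
The set $\calT^\res(\Lambda)$ is independent of $\bfg$ and $\bbA$, and it
contains $\calT(\Lambda)$.
\end{lem}

\begin{proof}
The apartments containing $\bfg$ are conjugate under the pointwise stabilizer
of $\bfg$ in $G^+$, which gives the independence of $\bbA$. A small
neighborhood of a point of $\bfg$ meets only facets having $\bfg$ as a face. By
maximality, $\bfg^\Lambda$ is therefore open in $\scrB^\Lambda$. Hence $\bbE$
is also the affine span of the convex set $\bbA\cap\scrB^\Lambda$. Any two
facets lie in a common apartment. Applying this to two maximal facets, and then
to $\bfg$ and an arbitrary stable facet, proves both assertions.
\end{proof}

We shall show that the inclusion is an equality for nilpotent groups. For this
we need the following result; see also \cite{Prasad-finite}.

\begin{thm}[{Prasad--Yu \cite[Theorems~1.9 and~2.1]{PY}}]\label{thm:PY}
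Let $G$ be semisimple, and $N$ be a finite group of $k$-automorphisms of $G$ of
order prime to $p$. Then $H:=(G^N)^\circ$ is reductive, and $\scrB^N$ is
$H(k)$-equivariantly identified with the enlarged building of $H$. The
apartment of a maximal split torus $A_H$ of $H$ becomes an affine subspace,
with direction $X_*(A_H)\otimes\R$, of the apartment of some maximal split torus
$A\supseteq A_H$ of $G$.
\end{thm}

\begin{prop}\label{prop:flat}
If $\Lambda$ is nilpotent, then $\calT(\Lambda)=\calT^\res(\Lambda)$.
\end{prop}

\begin{proof}
We may replace $G$ by its adjoint group, and $\Lambda$ by the closure of its
image. Then $\Lambda$ is a nilpotent profinite group with an open pro-$p$
subgroup. Hence
\[
  \Lambda=\Lambda_{p'}\times\Lambda_p ,
\]
where $\Lambda_{p'}$ is finite of order prime to $p$, and $\Lambda_p$ is
pro-$p$. (For one element, this is the topological Jordan decomposition.) Let
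$H$ be the connected centralizer of $\Lambda_{p'}$. By Theorem~\ref{thm:PY},
$Y:=\scrB^{\Lambda_{p'}}$ is the enlarged building of $H$. By an alcove of $Y$
we mean the inverse image of an alcove of the reduced building of $H$. The map
$H^\scc\to G$ lifts to $G^\scc$, so $H^+\subseteq G^+$. Thus $H^+$ preserves
types, which are always understood with respect to $G$.

First, we find a stable alcove of $Y$. The group $\Lambda_p$ acts on $Y$ and
normalizes $H^+$. The facets of $Y$ are distinguished by their stabilizers in
$H^+$, so $\Lambda_p$ permutes the alcoves of $Y$. Pick $y\in\scrB^\Lambda$.
The alcoves of $Y$ whose closures contain $y$ correspond to the rational Borel
subgroups of a connected reductive group over the residue field. Their number
is congruent to $1$ modulo $p$, so $\Lambda_p$ stabilizes one of them. Call it
$D^\circ$, and let $D$ be its closure.

Every $H^+$-orbit in $Y$ meets $D$ in exactly one point. The resulting
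retraction $r:Y\to D$ preserves types. It commutes with $\Lambda_p$, because
$\Lambda_p$ normalizes $H^+$ and stabilizes $D$. Since
$\scrB^\Lambda=Y^{\Lambda_p}$, we obtain
\begin{equation}\label{eq:fold}
  \calT(\Lambda)=\{\text{types of points of }D^{\Lambda_p}\}.
\end{equation}

Next, we unfold $D^{\Lambda_p}$. Let $\bbA'$ be an apartment of $Y$ containing
$D$, and $\bbA$ be an apartment of $\scrB$ containing $\bbA'$. The group
$\Lambda_p$ need not stabilize $\bbA'$. However, $D$ is convex with nonempty
interior in $\bbA'$, so the action of $\Lambda_p$ on $D$ extends uniquely to a
\emph{new} action on $\bbA'$ by affine isometries. The new action has finite
image, as an open subgroup of $\Lambda_p$ fixes a neighborhood of $y$. It
permutes the walls of $D$, and so normalizes the group $W_H$ generated by the
reflections in these walls. On $\bbA'$, the map $r$ sends a point to its unique
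$W_H$-conjugate in $D$. Therefore $r|_{\bbA'}$ is equivariant for the new
action. Let $\bbE'\subseteq\bbA'$ be the affine subspace fixed by the new
action. Then
\[
  r(\bbE')=D\cap\bbE'=D^{\Lambda_p}.
\]
By \eqref{eq:fold}, the types of the points of $\bbE'$ are exactly those in
$\calT(\Lambda)$.

It remains to identify $\bbE'$. The set
$V:=D^\circ\cap\bbE'=D^\circ\cap\scrB^\Lambda$ is nonempty, as one sees by
averaging a $\Lambda_p$-orbit in $D^\circ$. It is open in $\bbE'$. It is also
open in $\scrB^\Lambda$, because $D^\circ$ is open in $Y$. Let $\bfg$ be a facet
of $\scrB$ of largest dimension meeting $V$, and let $x\in\bfg\cap V$. Then
$\bfg$ is $\Lambda$-stable and lies in $\bbA$. If $\bfg$ were a proper face of
a stable facet $\bfg'$, then the segment from $x$ to the barycenter of $\bfg'$
would be fixed, and $\bfg'$ would meet $V$. Thus $\bfg$ is maximal, and
$\bfg^\Lambda$ is open in $\scrB^\Lambda$. Consequently $\bfg^\Lambda\cap V$
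is a nonempty open subset of both $\bfg^\Lambda$ and $\bbE'$. Hence $\bbE'$ is
the affine span of $\bfg^\Lambda$, as required.
\end{proof}

The second step is combinatorial and holds for every $\Lambda$.

\begin{prop}\label{prop:group}
For each $\tau\in\calT^\res(\Lambda)$, the set
\begin{equation}\label{eq:U}
  U(\Lambda,\tau):=\{\omega\in\Omega\mid\omega\tau\in\calT^\res(\Lambda)\}
\end{equation}
is a subgroup of $\Omega$.
\end{prop}

\begin{proof}
All the objects involved are products over the irreducible factors of $\scrB$,
so we assume that $\Psi$ is irreducible. A type is then a nonempty set of types
of vertices. Write $U:=U(\Lambda,\tau)$ and $\Theta:=\theta(\Lambda)$, and let
$\bfg,\bbA,\bbE$ be as in \eqref{eq:flat}.

Choose an alcove of $\bbA$ having $\bfg$ as a face, and identify $\Omega$ with
its stabilizer in $\widetilde W$. The vertices of $\bfg$ have distinct types, so
$\Lambda$ acts on $\bfg$ through $\Theta$. Hence $\bbE$ is the fixed space of
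the group
\[
  R:=\langle W_\bfg,\Theta\rangle\subseteq\widetilde W,
\]
whose image in $\Omega$ is $\Theta$. In particular, $\Theta$ is contained in
the stabilizer $\Omega_\tau$ of $\tau$. We record two observations.
\begin{enumerate}[label=(\alph*)]
\item The set $U$ contains $0$ and is a union of cosets of $\Omega_\tau$. It
  is therefore a subgroup whenever $[\Omega:\Omega_\tau]\leq2$.
\item Let $L\subseteq\Omega$ be the image of the group of coweights parallel
  to $\bbE$. Translation by such a coweight preserves $\bbE$, so $L\subseteq U$.
\end{enumerate}

\smallskip
\emph{Case 1: $\Psi$ has type $A_{n-1}$.} Write $\bbA=\R^n/\R\mathbf 1$, where
$\mathbf 1=(1,\dots,1)$. The vertices are the classes of integer vectors. The
type of a vertex is its coordinate sum in $\Z/n\Z$, and $\Omega=\Z/n\Z$ acts by
addition. The facet containing $x$ has vertices
$(\lfloor x_i+t\rfloor)_i$ for $t\in\R$. Its type is thus
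\begin{equation}\label{eq:typeA}
  \Big\{\sum_i\lfloor x_i+t\rfloor\bmod n\ \Big|\ t\in\R\Big\}.
\end{equation}
Let $I_1,\dots,I_s$ be the orbits of $R$ on $\{1,\dots,n\}$, and let $x\in\R^n$
represent a point of $\bbE$. The other points of $\bbE$ are obtained by adding
vectors that are constant on each $I_j$.

An element $w\in R$ acts as a permutation $\sigma$ followed by translation by
some $m\in\Z^n$. Since $w$ fixes the class of $x$, we have
\[
  x_{\sigma^{-1}(i)}+m_i=x_i+\frac1n\sum_l m_l\qquad\text{for all } i.
\]
Put $e:=|\Theta|$. As $w$ varies, the last term runs through $\frac1e\Z/\Z$
modulo $\Z$. Hence $i\mapsto x_i\bmod\Z$ maps $I_j$ onto a coset of
$\frac1e\Z/\Z$, and $R$ permutes the fibers transitively. Each fiber has
$d_j:=|I_j|/e$ elements. Hermite's identity
$\sum_{a=0}^{e-1}\lfloor t+a/e\rfloor=\lfloor et\rfloor$ now gives constants
$b_j\in\R$ and $c_j\in\Z$ with
\[
  \sum_{i\in I_j}\lfloor x_i+t\rfloor=d_j\lfloor et+b_j\rfloor+c_j
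  \qquad\text{for all }t\in\R.
\]
Put $c:=\sum_jc_j$. By \eqref{eq:typeA}, the types of the points of $\bbE$ are
exactly the sets
\[
  \tau(u):=\Big\{c+\sum_jd_j\lfloor t+u_j\rfloor\bmod n\ \Big|\ t\in\R\Big\},
  \qquad u\in\R^s .
\]
Let $d:=\gcd(d_1,\dots,d_s)$, a divisor of $n$. Every $\tau(u)$ lies in the
coset $c+d\Z/n\Z$, so $U\subseteq d\Z/n\Z$. On the other hand, adding
$a\in\Z^s$ to $u$ translates $\tau(u)$ by $\sum_ja_jd_j$. Therefore
$U=d\Z/n\Z$.

\smallskip
In the remaining types $|\Omega|\leq4$. By (a), we may assume that $\Theta=0$
and that $\Psi$ has type $D_n$ with $n\geq4$, or $E_6$. Now $\bbE$ is the
affine span of $\bfg$, an intersection of walls. It therefore contains the
vertices of every facet that it meets.

\smallskip
\emph{Case 2: $\Psi$ has type $D_n$.} Suppose that $\tau$ contains the type of
a special vertex. The special vertices are the points of $P^\vee$, and their
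types are their classes modulo $Q^\vee$. Take a special vertex $x\in\bbE$ whose
type belongs to $\tau$. If $\omega\in U$, then $\bbE$ contains a special vertex
$x'$ whose type is that of $x$ translated by $\omega$. Thus $x'-x$ is a
coweight of class $\omega$ parallel to $\bbE$, and $U=L$ by (b).

Otherwise, $\tau$ avoids the four end nodes of the affine Dynkin diagram. There
is an element of order $2$ in $\Omega$ that fixes all the other nodes. Hence
$[\Omega:\Omega_\tau]\leq2$, and (a) applies.

\smallskip
\emph{Case 3: $\Psi$ has type $E_6$.} If $\tau$ consists of the central node
alone, then $\Omega_\tau=\Omega$, and (a) applies. Every other node has mark
$1$ or $2$, so the vertices of that type lie in $\frac12P^\vee$. Since $W_0$
acts trivially on $P^\vee/Q^\vee$, the map
\[
  \delta:\tfrac12P^\vee\longrightarrow\Omega,\qquad x\longmapsto 2x\bmod Q^\vee
\]
is $W$-invariant. Translation by a coweight of class $\omega$ adds $2\omega$ to
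$\delta$. Take a noncentral vertex $x\in\bbE$ whose type belongs to $\tau$. If
$\omega\in U$, then $\bbE$ contains a vertex $x'\in\frac12P^\vee$ with
$\delta(x')=\delta(x)+2\omega$. So $2(x'-x)$ is a coweight of class $2\omega$
parallel to $\bbE$. As $|\Omega|=3$, we get $\omega\in L$. Again $U=L$.
\end{proof}

The next lemma allows us to discard unipotent radicals.

\begin{lem}\label{lem:levi}
Let $P$ be a parabolic $k$-subgroup of $G$ with Levi decomposition $P=MN$.
Suppose that $\Lambda\subseteq P(k)$, and let $\Lambda'$ be its projection to
$M(k)$. Then $\Lambda'$ stabilizes a facet, and
$\calT(\Lambda')=\calT(\Lambda)$.
\end{lem}

\begin{proof}
We may assume that $G$ is adjoint, so that $\Lambda$ is relatively compact.
Choose a $k$-point $z$ of the maximal split central torus of $M$ such that
$z^nuz^{-n}\to1$ as $n\to\infty$, uniformly for $u$ in compact subsets of
$N(k)$. Replacing $z$ by a power, we assume that $\theta(z)=0$. If $\Lambda'$
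stabilizes a facet $\bff$, then so does $z^n\Lambda z^{-n}$ for large $n$,
because $G(k)_\bff$ is open. Hence $\Lambda$ stabilizes $z^{-n}\bff$, which has
the same type as $\bff$.

Conversely, let $x\in\scrB^\Lambda$. By the Iwasawa decomposition, some
$N(k)$-translate of $x$ lies in the apartment of a maximal split torus of $M$.
The group $N(k)$ preserves types, and conjugating $\Lambda$ by it does not
change $\Lambda'$. So we may assume that $x$ itself lies in such an apartment.
The points $z^{-n}x$ with $n\geq0$ then lie on a geodesic ray starting at $x$.
For $\gamma\in\Lambda$, the distances
\[
  \operatorname{dist}(\gamma z^{-n}x,z^{-n}x)
  =\operatorname{dist}(z^n\gamma z^{-n}x,x)
\]
are bounded. The displacement of $\gamma$ is a convex function along the ray
and vanishes at $x$, so it vanishes identically. Thus every $z^n\gamma z^{-n}$
fixes $x$. So does their limit, which is the projection of $\gamma$.
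\end{proof}

\begin{thm}\label{thm:local}
Let $K\subseteq G(k)$ be hereditary with respect to a facet $\bff$ of type
$\tau$, and let $\Lambda$ be a subgroup of $K$. Suppose that $\Lambda$ lies in a
parabolic $k$-subgroup, possibly $G$ itself, and that its Levi projection
$\Lambda'$ is nilpotent. Put
\[
  \calE:=\{g\in G(k)\mid\Lambda\subseteq gKg^{-1}\}.
\]
Then $G^+\calE=\theta^{-1}\big(U(\Lambda',\tau)\big)$, and this is a subgroup of
$G(k)$.
\end{thm}

\begin{proof}
We claim that $g\in\calE$ if and only if $\Lambda$ stabilizes $g\bff$. The
necessity is clear. If $\Lambda$ stabilizes $g\bff$ and $\gamma\in\Lambda$,
then the commutator $\gamma^{-1}g^{-1}\gamma g$ lies in
$G^+_\bff\subseteq K$. Hence $g^{-1}\gamma g\in K$, and the claim follows.

Consequently, $g\in G^+\calE$ if and only if
$\theta(g)\tau\in\calT(\Lambda)$. By Lemma~\ref{lem:levi} and
Proposition~\ref{prop:flat}, we have
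$\calT(\Lambda)=\calT(\Lambda')=\calT^\res(\Lambda')$. Now apply
Proposition~\ref{prop:group}.
\end{proof}

\section{The spinor selectivity theorem}\label{sec:global}

We return to the global setting. Let $g_0\in\whG$ be an element provided by
\eqref{eq:star}. Replacing $K$ by $g_0Kg_0^{-1}$ leaves the group $\SCl(K)$
unchanged and translates $\Sel(\Lambda)$. Thus Theorem~\ref{thm:main} is a
consequence of the following more precise statement.

\begin{thm}\label{thm:global}
Let $K$ be a hereditary level, and $\tau_\grp$ be the type of the facet
attached to $K_\grp$. Let $\Lambda$ be a subgroup of $G(F)\cap K$. Suppose that
$\Lambda$ lies in a parabolic $F$-subgroup, possibly $G$ itself, and that its
Levi projection $\Lambda'$ is nilpotent. Then $\Sel(\Lambda)$ is the subgroup
of $\SCl(K)$ generated by the images of the groups
\[
  R_\grp:=\theta^{-1}\big(U(\Lambda',\tau_\grp)\big)\subseteq G(F_\grp),
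\]
where $\theta$ and $U$ are formed over $F_\grp$.
\end{thm}

\begin{proof}
Let $\calE_\grp$ be the set $\calE$ of Theorem~\ref{thm:local} over $F_\grp$.
By definition, $\Sel(\Lambda)$ is the image of $\whG\cap\prod_\grp\calE_\grp$.
An element $g$ of this set has $g_\grp\in K_\grp$ for almost all $\grp$. Its
spinor class is the product of the classes of the remaining components, and
these components lie in the groups $R_\grp$.

Conversely, $\SCl(K)$ is abelian and each $R_\grp$ is a group. Hence every
element of the subgroup in question is represented by a finite product
$g=\prod g_\grp$ over \emph{distinct} primes, with $g_\grp\in R_\grp$. By
Theorem~\ref{thm:local}, we can arrange that $g_\grp\in\calE_\grp$ without
changing the spinor class. The other components of $g$ equal $1$, which lies in
$\calE_\grp$. So $\Lambda\subseteq\Gamma_g$.
\end{proof}

\begin{rem}
The second assertion of Theorem~\ref{thm:main} is the analogue of a result of
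Arenas-Carmona \cite{AC13} on orders spanning an algebra with commutative
semisimple quotient. For an arbitrary subgroup $\Lambda\subseteq G(F)\cap K$,
Lemma~\ref{lem:indep} still shows that $\Sel(\Lambda)$ is contained in the
subgroup generated by the images of the groups
$\theta^{-1}(U(\Lambda,\tau_\grp))$.
\end{rem}

The following examples show what goes wrong without the hypotheses. The first
is a group-theoretic form of \cite[Example~3.6]{AC12}.

\begin{ex}\label{ex:notnil}
Let $G=\PGL_3$ with its standard maximal level, so that
$\SCl(K)=\Cl(O_F)\otimes\Z/3\Z$. Suppose that the class of $\grp$ is not a
cube. Let $\Lambda$ be the image of the subgroup of $\SL_3(O_F)$ stabilizing a
given line modulo $\grp$. By strong approximation, $\Lambda$ fixes exactly two
vertices at $\grp$, which are adjacent, and exactly one vertex at every other
prime. Thus $\Sel(\Lambda)$ has two elements, and is not a coset in the
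$3$-group $\SCl(K)$.
\end{ex}

\begin{ex}\label{ex:nother}
Let $k'/k$ be an unramified cubic extension of local fields, and
$G=\PGL_k(k')\simeq\PGL_3$. Let $\Lambda$ be the image of the abelian group
$1+\pi O_{k'}$. Up to homothety, the $\Lambda$-stable lattices correspond to
the nonzero subspaces of $O_{k'}/\pi O_{k'}$ over the residue field of $k$. The
type of such a lattice is given by the dimension of the subspace. Let $K$ be the
pointwise stabilizer of the vertices attached to two distinct lines. Two
distinct fixed vertices of the same type come from two lines or from two
planes. In both cases their relative position is
$\operatorname{diag}(\pi,1,\pi^{-1})$. Hence $\theta(\calE)$ has exactly two
elements in $\Z/3\Z$, and the conclusion of Theorem~\ref{thm:local} fails for
the nonhereditary group $K$.
\end{ex}

\section{Explicit selectivity formulas}\label{sec:explicit}

We first compute $R_\grp$ at a prime of good reduction. Recall from
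\cite[\S7]{Kottwitz} that an unramified reductive $k$-group $G$ carries a
surjective homomorphism
\[
  \kappa_G:G(k)\longrightarrow\pi_1(G)^{\Gal(k^s/k)},
\]
functorial in $G$. Its kernel is $G^+\calG(O_k)$ for any reductive model
$\calG$ of $G$.

\begin{prop}\label{prop:hyperspecial}
In Theorem~\ref{thm:global}, suppose that $G$ is semisimple, that
$\Lambda=\Lambda'$ lies in a maximal $F$-torus $T$, and that
$K_\grp=\calG(O_{F_\grp})$ for a reductive model $\calG$ over $O_{F_\grp}$. Then
$R_\grp=\kappa_G^{-1}(\Pi_\grp)$, where $\Pi_\grp$ is given by \eqref{eq:Pip}.
\end{prop}

\begin{proof}
Put $k=F_\grp$, and let $x$ be the hyperspecial point with stabilizer
$K_\grp$. Write the closure of $\Lambda$ in $T(k)$ as
$\Lambda_{p'}\times\Lambda_p$. Let $H$ be the connected centralizer of
$\Lambda_{p'}$, and $Y:=\scrB^{\Lambda_{p'}}$. Every root is congruent to $1$
on $\Lambda_p$, and reduction is injective on roots of unity of order prime to
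$p$. Hence the root system of $(H,T)$ is $\Phi_\grp$, and
\begin{equation}\label{eq:pi1H}
  \pi_1(H)=X_*(T)/\Z\Phi_\grp^\vee .
\end{equation}

The scheme $\calG^{\Lambda_{p'}}$ is smooth, and the identity components of its
fibers are reductive \cite[Propositions~A.8.10 and~A.8.12]{CGP}. By
\cite[Proposition~3.1.3]{Conrad}, its relative identity component $\calH$ is a
reductive group scheme, open and closed in it. So $H$ is unramified, and
\[
  \Lambda_p\subseteq H(k)\cap\calG(O_k)=\calH(O_k).
\]
Being pro-$p$, the group $\Lambda_p$ lies in an Iwahori subgroup of $H(k)$. It
therefore fixes a closed alcove of $Y$ pointwise. Every $H^+$-orbit in $Y$
meets this alcove, so $\calT(\Lambda)$ is the set of types of the points of
$Y$. Thus
\[
  R_\grp=G^+\cdot\{g\in G(k)\mid gx\in Y\}.
\]

We claim that $\{g\mid gx\in Y\}=H(k)K_\grp$. One inclusion is clear. Suppose
that $gx\in Y$, and choose an apartment of $Y$ through $x$ and $gx$. Let
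$A_H\subseteq A$ be the corresponding split tori from Theorem~\ref{thm:PY}. Two
$G(k)$-conjugate points of the apartment of $A$ are conjugate under the
normalizer of $A$. Since $x$ is special, it follows that $gx\in Z(k)x$, where
$Z$ is the centralizer of $A$. As $Z$ is an unramified torus, $Z(k)$ and $A(k)$
induce the same lattice of translations $X_*(A)$. Therefore
\[
  gx-x\in X_*(A)\cap\big(X_*(A_H)\otimes\R\big)=X_*(A_H),
\]
and $gx\in A_H(k)x$. This proves the claim.

We conclude that $R_\grp=G^+H(k)K_\grp$. This group contains $\ker\kappa_G$. Its
image under $\kappa_G$ is $\Pi_\grp$, by \eqref{eq:pi1H} and the surjectivity
of $\kappa_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chevalley}]
The maps $\kappa_G$ identify $\whG/\whG^+K$ with $\bigoplus_\grp\pi_1(G)$, the
tensor product of the group of fractional ideals with $\pi_1(G)$. The group
$G(F)$ is generated by the image of $G^\scc(F)$ and by
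$T_0(F)=F^\times\otimes X_*(T_0)$, where $T_0$ is a split maximal torus. Hence
$\SCl(K)=\Cl(O_F)\otimes\pi_1(G)$. The formula now follows from
Theorem~\ref{thm:global} and Proposition~\ref{prop:hyperspecial}.
\end{proof}

Below, $\Sigma/F$ denotes the unramified abelian extension with
$\Gal(\Sigma/F)=\Cl(O_F)$ under the Artin map.

\begin{ex}
Let $G=\PGL_2$, and let $\Lambda$ be generated by the image of an element
$\gamma\in\GL_2(O_F)$ such that $E=F[\gamma]$ is a separable quadratic field
extension. Then $\Pi_\grp\neq0$ if and only if $\grp$ splits in $E$ or divides
$\operatorname{tr}(\gamma)^2-4\det\gamma$. So $\Lambda$ is selective if and only
if $E\subseteq\Sigma$ and every prime dividing this discriminant splits in $E$.
This is the criterion of Chinburg and Friedman \cite{CF1} for the order
$O_F[\gamma]$.
\end{ex}

A maximal torus $T$ of a split group is called \emph{generic} if
$\Gal(F^s/F)$ acts on $X_*(T)$ through the full Weyl group.

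\begin{cor}\label{cor:generic}
In Theorem~\ref{thm:chevalley}, suppose that $G$ is simple and adjoint, and
that $T$ is generic.
\begin{enumerate}[label=(\roman*)]
\item If $G$ has type $C_n$ with $n\geq1$, where $C_1=A_1$ and $C_2=B_2$, then
  $\Lambda$ selects all or exactly half of the classes.
\item In every other type, $\Lambda$ is not selective.
\end{enumerate}
\end{cor}

\begin{proof}
A character of $\SCl(K)/\Sel(\Lambda)$ may be viewed as a homomorphism
\[
  a:\Gal(F^s/F)\longrightarrow\Gal(\Sigma/F)\longrightarrow
  \Hom(\pi_1(G),\Q/\Z)
\]
whose value on the Frobenius at $\grp$ kills $\Pi_\grp$. The group $\Pi_\grp$
contains the image of $X_*(T)^{\Gal_\grp}$. By the Chebotarev density theorem,
$a(\sigma)$ therefore kills $X_*(T)^\sigma$ for every $\sigma$. In particular,
$a$ factors through the Weyl group, and $a(s_\alpha)$ kills the cocharacters
orthogonal to $\alpha$.

Unless $\alpha$ is a long root in type $C_n$, there is a coroot $\beta^\vee$
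with $\langle\alpha,\beta^\vee\rangle=1$. Each $\lambda\in X_*(T)$ then has the
same class in $\pi_1(G)$ as $\lambda-\langle\alpha,\lambda\rangle\beta^\vee$,
which is orthogonal to $\alpha$. Hence $a(s_\alpha)=0$, and (ii) follows. In
type $C_n$, the group $\pi_1(G)$ has order $2$ and the reflections in the long
roots are conjugate. So there is at most one nontrivial $a$.
\end{proof}

Without genericity, the proportion can be far smaller.

\begin{ex}\label{ex:symplectic}
Let $m_1,\dots,m_n$ be pairwise coprime odd integers, each with at least two
distinct prime factors, and let $\zeta_i$ be a primitive $m_i$-th root of unity.
Put
\[
  F:=\Q(\sqrt{-1},\zeta_1+\zeta_1^{-1},\dots,\zeta_n+\zeta_n^{-1}),\qquad
  E:=F(\zeta_1,\dots,\zeta_n),
\]
and let $S$ consist of the archimedean places. Each $\zeta_i-\zeta_i^{-1}$ is a
unit, and $F$ is totally complex. Hence $E\subseteq\Sigma$, and
$\Gal(E/F)\simeq(\Z/2\Z)^n$.

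Let $\gamma\in\SL_2(O_F)^n\subseteq\Sp_{2n}(O_F)$ be formed by the companion
matrices of the polynomials $X^2-(\zeta_i+\zeta_i^{-1})X+1$. Let $\Lambda$ be
generated by its image in $G=\PGSp_{2n}$. The roots take the values
$\zeta_i^{\pm2}$ and $\zeta_i^{\pm1}\zeta_j^{\pm1}$ ($i\neq j$) on $\gamma$.
None of these has prime power order, so $\Phi_\grp=\emptyset$ for all $\grp$. We
have
\[
  X_*(T)=\Z^n+\Z\cdot(\tfrac12,\dots,\tfrac12),\qquad \Z\Phi^\vee=\Z^n,
\]
and $\Gal(E/F)$ acts by sign changes. Thus $\Pi_\grp\neq0$ if and only if $\grp$
splits completely in $E$. By Theorem~\ref{thm:chevalley}, $\Sel(\Lambda)$ is the
kernel of the surjection $\Cl(O_F)\otimes\Z/2\Z\to\Gal(E/F)$. So exactly
$2^{-n}$ of the classes in the genus of $\PGSp_{2n}(O_F)$ contain a
$G(F)$-conjugate of $\Lambda$.
\end{ex}

Lastly, we return to orders. Case~1 of Proposition~\ref{prop:group} has a
ring-theoretic counterpart, which extends Theorem~\ref{thm:AC} from maximal to
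hereditary orders. An order need not be spanned by its units, so we give a
direct proof, along the lines of \cite{AC12}.

Let $\calO$ be a hereditary order in a central simple $F$-algebra $A$, and
$B\subseteq\calO$ be a commutative $O_F$-subalgebra. Let $m_\grp$ be the local
index of $A$ at $\grp$. Let $f_1,\dots,f_s$ be the residue degrees over
$O_F/\grp$ of the primes of $B$ above $\grp$, and put
\[
  d_j:=\frac{f_j}{\gcd(f_j,m_\grp)},\qquad d_\grp:=\gcd(d_1,\dots,d_s).
\]
Via the reduced norm and the Artin map, the spinor genera in the genus of
$\calO$ are identified with $\Gal(\Sigma_\calO/F)$, where $\Sigma_\calO$ is the
spinor genus field of $\calO$ \cite{AC03}. It is unramified at every $\grp$,
because $\Nr(\calO_\grp^\times)=O_{F_\grp}^\times$.

\begin{prop}
The spinor genera having a member that contains $B$ form the subgroup
$\Gal(\Sigma_\calO/E)$, where $E$ is the largest subextension of
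$\Sigma_\calO/F$ in which the residue degree of every $\grp$ divides $d_\grp$.
\end{prop}

\begin{proof}
By the argument for Theorem~\ref{thm:global}, it suffices to show that
\begin{equation}\label{eq:orders}
  \{\operatorname{ord}_\grp\Nr(g)\mid g\in A_\grp^\times,\
     B_\grp\subseteq g\calO_\grp g^{-1}\}=d_\grp\Z .
\end{equation}
Write $A_\grp=\End_\Delta(V)$, where $\Delta$ is a division algebra with maximal
order $O_\Delta$ and uniformizer $\varpi$. Then $\calO_\grp$ is the ring
stabilizing each member of a chain of $O_\Delta$-lattices $(L_i)_{i\in\Z}$
with $L_{i+r}=L_i\varpi$. The number $\operatorname{ord}_\grp\Nr(g)$ is the
relative $O_\Delta$-length of $L_0$ and $gL_0$.

Let $e_1,\dots,e_s$ be the primitive idempotents of $B_\grp$. A simple
$(e_jB_\grp,O_\Delta)$-bimodule is a compositum of the two residue fields, so it
has $O_\Delta$-length $d_j$. The relative length of two $B_\grp$-stable lattices
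is therefore divisible by $d_\grp$. This gives one inclusion in
\eqref{eq:orders}.

Conversely, let $a_1,\dots,a_s\in\Z$. For each $j$, refine $(e_jL_i)_i$ to a
decreasing $\varpi$-periodic chain $(M_{j,t})_{t\in\Z}$ of bimodules with
simple quotients, and write $e_jL_i=M_{j,t_j(i)}$. The lattices
\[
  L_i':=\bigoplus_jM_{j,\,t_j(i)+a_j}
\]
form a $B_\grp$-stable chain with the same period and the same successive
lengths as $(L_i)$. Hence there is $g\in A_\grp^\times$ with $L_i'=gL_i$ for all
$i$, and $\operatorname{ord}_\grp\Nr(g)=\sum_ja_jd_j$.
\end{proof}

\end{document}
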